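\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\zl}{\underline{z}}
\newcommand{\zh}{\bar{z}}
\newcommand{\dlow}{\underline{d}}
\newcommand{\dhigh}{\bar{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Reveal-Pool-Reveal Optimality\\
for Spatial Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a platform that sends a public signal about a local demand shock to
resources that move strategically on a network. Candogan and Wu showed that,
under conditions on how market sizes vary with distance from the shock,
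commission revenue is maximized by pooling one interval of states and revealing
all others. We give a short, self-contained proof. The price at the shocked
node determines the equilibrium explicitly, one partial sum gives the sign of
every kink of the revenue function, and two tangent lines turn any mechanism
into a weakly better one with a single pool. No duality or extreme-point theorem
is needed. We also point out that the inequalities originally offered to
exclude market depletion need a correction.

\smallskip\noindent\textbf{\textit{Keywords:}} Bayesian persuasion, spatial
platforms, interval pooling, integrated distribution functions.
\end{abstract}

\section{Introduction}

Ride-sharing and delivery platforms cannot order their drivers to relocate, but
they can choose what drivers learn about demand. \citet{CW} model this choice on
a network in which one node receives a demand shock. Their main result
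(Theorem~1 of that paper) concerns markets whose sizes vary slowly near the shock
and far from it, and rise or fall quickly in between. It states that an optimal
mechanism reveals low states, pools intermediate states, and reveals high
states. It also determines on which side of the prior mean the pooled mean lies.

The original proof first classifies the equilibria of a more general model and
computes their regimes algorithmically. It then compares revenue slopes case by
case. Finally, it searches over regimes and supporting slopes for a convex
majorant that certifies optimality through the duality theory of \citet{DM}.

Our contribution is to replace each of these stages with a short direct
argument. First, we use the price at the shocked node as the parameter, so that
one formula describes all equilibrium regimes. Second, we show that each change
in the revenue slope has the sign of an explicit partial sum. The hypothesis on
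market sizes prescribes the signs of the summands, and it follows that the
concave kinks are adjacent. Third, we improve on an arbitrary mechanism by
drawing two tangents. The points of tangency are the ends of the pool, and the
tangents cross at the pooled mean. The only outside facts we use are Jensen's
inequality and the intermediate and extreme value theorems.

We prove all three parts of the theorem, for every atomless prior. One
hypothesis requires care. Candogan and Wu assume that no market is depleted, and
express this through bounds on the state. As printed, those bounds do not
exclude depletion, and the theorem is false if they are taken literally
(Appendix~\ref{apx:discussion}). We therefore assume the no-depletion property
itself, which is what their introduction describes and their proof uses.

\paragraph{Related literature:}
The model and the theorem are due to \citet{CW}, following work of \citet{YIF}
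on two locations and a binary state. Candogan and Wu also obtained the
equilibrium and the revenue slopes, and identified the convex--concave--convex
shape of revenue as the reason for the result. We rederive what we need. We know
of no other proof of their theorem.

For payoffs of this shape, the optimality of interval pooling is a known
consequence of general persuasion theory. \citet{K18} and \citet{DM} characterize
interval structures through duality, and \citet{CS} observe that regular payoffs
of this shape satisfy the affine-closedness condition of the latter paper.
\citet{KMS} and \citet{ABSY} give an alternative route through extreme points.
Citing these results would shorten only the third stage above, and would place
its difficulty inside a general theorem. Lemma~\ref{lem:tangents} settles that
stage from first principles and locates the pooled mean at the same time.

Representing signals by integrated distribution functions is standard; see
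\citet{GK}. For convex--concave payoffs, pooling an upper interval is optimal
\citep{KMZ}, and improving an arbitrary signal by following a single tangent is a
known way to prove results of this kind; see \citet[Theorem~3]{DA}. We recall the
same device from \citet{Sh}, where, as we remember it, it is credited to joint
work with Lipnowski and Ravid. Lemma~\ref{lem:tangents} is a two-sided version of
that idea, for which we claim no priority.

\section{Model and preliminaries}\label{sec:model}

\subsection{Networks and agents}
The nodes of an undirected network are $V=\{0,1,\dots,n\}$, with $n\ge1$. Moving
from $i$ to $j$ costs the shortest-path distance $c_{ij}$. We write $d_i=c_{i0}$,
which is positive for $i\ne0$. Node $i$ initially holds a mass $m_i\ge0$ of
nonatomic agents. A flow $x=(x_{ij})\ge0$ with $\sum_jx_{ij}=m_i$ leaves mass
$q_j=\sum_ix_{ij}$ at node $j$.

The price at a node $j\ne0$ is $s_j-\beta_jq_j$, where $s_j$ is its market size.
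The price at node $0$ is $S-\beta_0q_0$. The state $S$ takes values in
$\Sz=[\alpha,\omega]$, and has a continuous distribution function $F$ and mean
$\mu\in(\alpha,\omega)$. We set $s_0=\mu$. The platform keeps a fraction $r$ of
all payments. As the formulas of \citet{CW} also require, $\beta_j>0$ and
$0\le r<1$.

\subsection{Platform's design problem}
The platform commits to a public signal about $S$, possibly randomized. Let
$Z=\E[S\mid\text{signal}]$ be the posterior mean. Given $Z=z$, the expected prices
are $P_0=z-\beta_0q_0$ and $P_j=s_j-\beta_jq_j$ for $j\ne0$, and an agent who goes
from $i$ to $j$ earns $u_{ij}(x)=(1-r)P_j-c_{ij}$. A flow is an
\emph{equilibrium} if $x_{ij}>0$ only when $j$ maximizes $u_{ij}(x)$.

\begin{proposition}\label{prop:unique}
For each $z$, all equilibria have the same mass vector $q$.
\end{proposition}

Equilibrium revenue $R(z)=r\sum_jP_jq_j$ is therefore unambiguous, and the
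platform maximizes $\E R(Z)$. For $\zl\le\zh$, let $Z_{\zl,\zh}$ be the posterior
mean of the \emph{reveal-pool-reveal} mechanism, which sends one signal for all
states in $[\zl,\zh]$ and reveals every other state. This mechanism is monotone
partitional. When its pool has positive probability, we write
$z^*=\E[S\mid\zl\le S\le\zh]$.

\section{Single shock with balanced markets}\label{sec:single}

We work under the following two assumptions.

\begin{assumption}[Homogeneous balance]\label{as:balance}
Initial expected prices are equal across nodes. They are normalized to zero, so
that $s_i=\beta_im_i$ for all $i\in V$.
\end{assumption}

\begin{assumption}[No depletion]\label{as:depletion}
For $z\in(\alpha,\omega)$, no equilibrium has $q_i=0$ at any node $i$.
\end{assumption}

The normalization is harmless: a common shift of market sizes preserves
equilibrium flows and changes revenue by a constant.

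\subsection{Equilibrium characterization}
Let $\delta_i=d_i/(1-r)$. For $p\in\mathbb{R}$, define
\begin{equation}\label{eq:param}
p_i=\sgn(p)\,(|p|-\delta_i)_+,\qquad
z(p)=\mu+\beta_0\sum_{i\in V}\frac{p_i}{\beta_i}.
\end{equation}
Here $p_0=p$, and $z(\cdot)$ is an increasing piecewise linear bijection of
$\mathbb{R}$ with $z(0)=\mu$.

\begin{proposition}\label{prop:eq}
Under Assumptions \ref{as:balance} and \ref{as:depletion}, if $z(p)\in\Sz$ then
the equilibrium prices at $z(p)$ are $(p_i)_{i\in V}$, and
\begin{equation}\label{eq:rev}
R(z(p))=r\sum_{i\in V}\frac{p_i}{\beta_i}\,\bigl(s_i+\delta_i\sgn p\bigr).
\end{equation}
\end{proposition}

Thus a price change at node $0$ spreads outward and loses $\delta_i$ on its way
to node $i$. Let $D$ be the largest $d_i$ for which $p_i\ne0$ somewhere on $\Sz$.
Nodes beyond $D$ contribute nothing to \eqref{eq:param} or \eqref{eq:rev}, and we
ignore them from now on. Group the other nodes into layers
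$V_0=\{0\},V_1,\dots,V_N$ at distances $0=d_{(0)}<\dots<d_{(N)}$, and put
\[
\delta_{(k)}=\frac{d_{(k)}}{1-r},\qquad
w_k=\sum_{i\in V_k}\frac1{\beta_i},\qquad
W_k=\sum_{j=0}^kw_j,\qquad
s_{(k)}=\frac1{w_k}\sum_{i\in V_k}\frac{s_i}{\beta_i}.
\]
The rate at which market size changes on \emph{step} $k$, from $V_{k-1}$ to
$V_k$, is
\[
\rho_k=\frac{s_{(k)}-s_{(k-1)}}{\delta_{(k)}-\delta_{(k-1)}},\qquad k=1,\dots,N.
\]

\begin{proposition}\label{prop:kinks}
Under Assumptions \ref{as:balance} and \ref{as:depletion}, $R$ is continuous and
piecewise linear. Its slope can change only at the points $z(\pm\delta_{(k)})$,
$1\le k\le N$. When such a point lies in $(\alpha,\omega)$, the right slope minus
the left slope there is a nonnegative multiple of
\begin{equation}\label{eq:e}
e_k^{\pm}=\sum_{j=1}^kW_{j-1}\,\bigl(\delta_{(j)}-\delta_{(j-1)}\bigr)\,(1\pm\rho_j).
\end{equation}
\end{proposition}

\subsection{Optimality of a single pool}
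Call step $k$ \emph{similar} if $|\rho_k|\le1$, \emph{decreasing} if
$\rho_k<-1$, and \emph{increasing} if $\rho_k>1$. \citet{CW} impose these
inequalities on each pairwise ratio $(s_i-s_j)/(\delta_i-\delta_j)$. Since
$\rho_k$ is a weighted average of those ratios over $V_k\times V_{k-1}$, their
conditions imply ours.

\begin{theorem}[\citealp{CW}]\label{thm:main}
Let Assumptions \ref{as:balance} and \ref{as:depletion} hold. Suppose that, for
some $0\le\dlow\le\dhigh$, the steps with $\dlow<d_{(k)}\le\dhigh$ are all
decreasing or all increasing, and all other steps are similar. Then, for every
atomless prior, some reveal-pool-reveal mechanism is optimal among all
mechanisms. Its thresholds $\alpha\le\zl\le\zh\le\omega$ can be chosen as follows.
\begin{enumerate}
\item[(i)] If $\dlow=\dhigh$, then $\zl=\zh$, so the state is fully revealed.
\item[(ii)] If the transition steps are decreasing, the pool has positive
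probability and $z^*>\mu$.
\item[(iii)] If the transition steps are increasing, the pool has positive
probability and $z^*<\mu$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof sketch.} By \eqref{eq:e}, the concave kinks of $R$ fill an
interval $[a,b]$ on one side of $\mu$. Expected revenue is a constant plus a
weighted sum of the values of $C_Z(t)=\E(t-Z)_+$ at the kinks, with negative
weights exactly at the concave ones. The platform therefore wants $C_Z$ to be low
on $[a,b]$ and high elsewhere. Draw a tangent to $C_S$ leftward from the point
$(a,C_Z(a))$, and another rightward from $(b,C_Z(b))$. Pooling the states between
the two points of tangency achieves both aims at once. The complete proof is in
Appendix~\ref{apx:three}.

\appendix

\section{Discussion: The hypotheses of the theorem}\label{apx:discussion}
This appendix compares our statement with the original. The proofs do not
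depend on it.

\paragraph{Depletion.}
Assumption~2 of \citet{CW} consists of the bound
$\omega\le\max_{i\ne0}(s_i+\delta_i)$ and a negative lower bound on $\alpha$.
Their Lemma~1 asserts that these bounds exclude depletion. With the maximum, both
that lemma and part (i) of the theorem fail.

Take the path $0$--$1$--$2$ with edge lengths $2$ and $4$. Let $r=1/2$ and
$\beta_i=m_i=s_i=1$ for all $i$, and let the prior have mean $1$ and a positive
density on $[0,8]$. Then $\delta_1=4$ and $\delta_2=12$, both printed bounds hold,
and all market sizes are equal. The equilibrium masses are
$\bigl(\frac{z-3}2,\frac{7-z}2,1\bigr)$ for $z\in[5,7]$ and $(2,0,1)$ for
$z\in[7,8]$. Hence
\[
R(z)=\tfrac12\min\{3z-11,\;2z-4\}\qquad\text{on }[5,8],
\]
and pooling $[6,8]$ is strictly better than full revelation.

Replacing the maximum by a minimum repairs the bound when $\alpha\ge0$ and all
$m_i>0$. Indeed, consider the masses \eqref{eq:q} below at
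$z=z(p)\in(\alpha,\omega)$. If $p\ge0$, then $p\le z-\mu<s_i+\delta_i$, so
$q_i>0$ for $i\ne0$. If $p<0$, then $\beta_0q_0=z-p>0$. In both cases the
remaining masses are at least their initial values, so
Assumption~\ref{as:depletion} holds. Our theorem covers these instances and all
others without depletion.

\paragraph{Other conventions.}
The original statement does not say how to classify a step that crosses $\dlow$
or $\dhigh$. Its proof classifies each step by its outer layer and gives node $0$
the market size $\mu$, and we do the same. Since $\dlow$ and $\dhigh$ are free,
a step at either end of the transition region may be similar or monotone.
The original prior is absolutely continuous, hence atomless. Finally, taking
$\Sz$ bounded loses nothing, because some mass in \eqref{eq:q} turns negative for
large $|p|$, so Assumption~\ref{as:depletion} already forces boundedness.

\section{Proof of the statement in Section \ref{sec:model}}

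\begin{proof}[Proof of Proposition \ref{prop:unique}]
If $x$ is an equilibrium and $x'$ is any flow, then
$\sum_{i,j}(x_{ij}-x'_{ij})u_{ij}(x)\ge0$. If both are equilibria, adding the two
inequalities gives
\[
0\le\sum_{i,j}(x_{ij}-x'_{ij})\bigl(u_{ij}(x)-u_{ij}(x')\bigr)
=-(1-r)\sum_j\beta_j(q_j-q'_j)^2 .\qedhere
\]
\end{proof}

\section{Proofs of statements in Section \ref{sec:single}}\label{apx:three}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
For each $i\ne0$, send mass $|p_i|/\beta_i$ from $i$ to $0$ if $p\ge0$, and from
$0$ to $i$ if $p<0$. All other agents stay. The resulting masses are
\begin{equation}\label{eq:q}
q_i=m_i-\frac{p_i}{\beta_i}\quad(i\ne0),\qquad
q_0=m_0+\sum_{i\ne0}\frac{p_i}{\beta_i}.
\end{equation}
This flow is feasible whenever $q\ge0$. By Assumption~\ref{as:balance} and
\eqref{eq:param}, it gives the prices $P_i=p_i$ at $z(p)$. Staying is a best
response for every agent, because $(1-r)|p_i-p_j|\le|d_i-d_j|\le c_{ij}$. Those
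who move earn the same as by staying, because
\begin{equation}\label{eq:gap}
p-p_i=\delta_i\sgn p\qquad\text{whenever }p_i\ne0 .
\end{equation}
So the flow is an equilibrium whenever $q\ge0$.

At $z=\mu$ we have $q=m$, which is therefore positive by
Assumption~\ref{as:depletion}. Suppose some $q_i$ were negative at a point of
$\Sz$. Moving from $\mu$ toward that point, the first $z$ at which a coordinate of
$q$ vanishes would be interior and would give an equilibrium with an empty node.
Hence $q\ge0$ throughout $\Sz$. By Proposition~\ref{prop:unique} and
\eqref{eq:q},
\[
R(z(p))=r\sum_{i\in V}p_iq_i=r\sum_{i\in V}\frac{p_i}{\beta_i}\,(s_i+p-p_i),
\]
and \eqref{eq:gap} turns this into \eqref{eq:rev}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kinks}]
Continuity and piecewise linearity follow from \eqref{eq:param} and
\eqref{eq:rev}. Fix a sign $\pm$, and put
\[
y_k=\delta_{(k)}\pm s_{(k)},\qquad A_k=\frac1{W_k}\sum_{j\le k}w_jy_j .
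\]
For $\delta_{(k)}<\pm p<\delta_{(k+1)}$, where $\delta_{(N+1)}=\infty$, the
derivative $dp_i/dp$ is $1$ on the layers $V_0,\dots,V_k$ and $0$ on the others.
Thus $dz/dp=\beta_0W_k$ and $dR/dp=\pm rW_kA_k$, so $R'(z)=\pm rA_k/\beta_0$.
For $k=0$ both signs give $r\mu/\beta_0$, so there is no kink at $\mu$. For either
sign, the right slope minus the left slope at $z(\pm\delta_{(k)})$ is
\[
\frac r{\beta_0}\,(A_k-A_{k-1})
=\frac{r\,w_k}{\beta_0W_kW_{k-1}}\sum_{j\le k}w_j(y_k-y_j).
\]
The last sum is $0$ for $k=0$, and on passing from $k-1$ to $k$ it changes by
\[
W_{k-1}(y_k-y_{k-1})=W_{k-1}\bigl(\delta_{(k)}-\delta_{(k-1)}\bigr)(1\pm\rho_k).
\]
It therefore equals $e_k^\pm$.
\end{proof}

The proof of Theorem~\ref{thm:main} needs one lemma. For $t\in\mathbb{R}$ and
$v\in\Sz$, let
\[
C_Z(t)=\E(t-Z)_+,\qquad L_v(t)=\E\bigl[(t-S)\one\{S\le v\}\bigr].
\]
The function $C_Z$ is convex, and Jensen's inequality gives
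\begin{equation}\label{eq:jensen}
(t-\mu)_+\le C_Z(t)\le C_S(t).
\end{equation}
Since $F$ is continuous, $C_S$ is differentiable with $C_S'=F$, the line $L_v$ is
its tangent at $v$, and $L_v(t)$ is continuous in $v$. Pooling $[\zl,\zh]$
replaces $C_S$ on that interval by the two tangents at its ends:
\begin{equation}\label{eq:pool}
C_{Z_{\zl,\zh}}(t)=
\begin{cases}
\max\{L_{\zl}(t),L_{\zh}(t)\},& t\in[\zl,\zh],\\
C_S(t),&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case the revealed states contribute $L_{\zl}(t)$ and the
pool contributes $(L_{\zh}(t)-L_{\zl}(t))_+$. In the second case
$z\mapsto(t-z)_+$ is affine on the pool, so pooling changes nothing.

\begin{lemma}[Two tangents]\label{lem:tangents}
Let $\alpha<a\le b<\omega$. For every posterior mean $Z$ there are
$\zl\in[\alpha,a]$ and $\zh\in[b,\omega]$ such that
\[
C_{Z_{\zl,\zh}}\le C_Z\ \text{ on }[a,b],\qquad
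C_{Z_{\zl,\zh}}\ge C_Z\ \text{ outside }[a,b].
\]
Moreover, $z^*\in[a,b]$ if the pool has positive probability.
\end{lemma}

\begin{proof}
As $v$ runs over $[\alpha,a]$, the value $L_v(a)$ goes from $0$ to $C_S(a)$. As
$v$ runs over $[b,\omega]$, the value $L_v(b)$ goes from $C_S(b)$ to $b-\mu$. By
\eqref{eq:jensen} and the intermediate value theorem, we can choose
$\zl\in[\alpha,a]$ and $\zh\in[b,\omega]$ with
\[
L_{\zl}(a)=C_Z(a),\qquad L_{\zh}(b)=C_Z(b).
\]
The function $g=C_Z-L_{\zl}$ is convex, with $g(\zl)\le0=g(a)$. Hence $g\le0$ on
$[\zl,a]$. Also $g\ge0$ on $[a,\infty)$. Otherwise convexity would give $c>0$
with $g(t)\ge c(a-t)\ge c(\zl-t)$ for all $t<\zl$, whereas
$g(t)\le C_S(t)-L_{\zl}(t)=o(\zl-t)$ as $t\uparrow\zl$. Together with the
mirror-image argument at $b$, this shows that
\begin{align*}
L_{\zl}&\ge C_Z\ \text{ on }[\zl,a], & L_{\zl}&\le C_Z\ \text{ on }[a,\infty),\\
L_{\zh}&\ge C_Z\ \text{ on }[b,\zh], & L_{\zh}&\le C_Z\ \text{ on }(-\infty,b].
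\end{align*}
The two claimed comparisons now follow from \eqref{eq:jensen} and
\eqref{eq:pool}. Finally, if the pool has positive probability, then
$L_{\zh}(t)-L_{\zl}(t)=(F(\zh)-F(\zl))(t-z^*)$. This difference is nonpositive at
$a$ and nonnegative at $b$, so $a\le z^*\le b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be the finite set of kinks of $R$ in $(\alpha,\omega)$, and let
$\kappa_t\ne0$ be the right slope minus the left slope at $t\in T$. Then $R(z)$
is an affine function plus $\sum_{t\in T}\kappa_t(t-z)_+$. Since $\E Z=\mu$,
\begin{equation}\label{eq:value}
\E R(Z)=\text{const}+\sum_{t\in T}\kappa_t\,C_Z(t).
\end{equation}

We read the signs of the $\kappa_t$ from \eqref{eq:e}. In case (i) every summand
is nonnegative, so no $\kappa_t$ is negative. In case (ii) all $e_k^-$ are
nonnegative. The sequence $e_k^+$ starts at $e_0^+=0$, weakly rises, then falls,
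then weakly rises, so its negative terms are consecutive. Case (iii) is the same
with the signs exchanged.

If no $\kappa_t$ is negative, full revelation is optimal by \eqref{eq:jensen} and
\eqref{eq:value}. This proves (i). Otherwise let $a$ and $b$ be the smallest and
largest kinks with $\kappa_t<0$. By the preceding paragraph, $\kappa_t<0$ exactly
when $t\in[a,b]$. Moreover $a>\mu$ in case (ii), and $b<\mu$ in case (iii). By
\eqref{eq:value} and Lemma~\ref{lem:tangents}, every mechanism earns at most as
much as some $Z_{\zl,\zh}$ with $(\zl,\zh)\in[\alpha,a]\times[b,\omega]$. By
\eqref{eq:pool} and \eqref{eq:value}, revenue is continuous on this compact
rectangle, so it has a maximizer, which is optimal among all mechanisms. Applying
the lemma to that maximizer gives an optimal pool that either has $z^*\in[a,b]$
or has probability zero. The first alternative gives (ii) and (iii).

It remains to prove (ii) and (iii) when full revelation is optimal. The kinks
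divide $[\mu,\omega]$ into finitely many intervals on which $R$ is affine. As $F$
is atomless, one of them has positive probability and conditional mean above
$\mu$. Pooling it leaves revenue unchanged, which gives (ii). Using
$[\alpha,\mu]$ instead gives (iii).
\end{proof}

\end{document}
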